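\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Spec}{Spec}

\title[Specialization of graded de Rham complexes]{Specialization of graded de Rham complexes and spectral Hodge-Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"urmann proved that motivic Hodge-Chern classes of mixed Hodge modules commute with specialization. We lift this identity from the Grothendieck group to the derived category. After any cyclic base change of large degree, the restriction of the graded de Rham complex to the special fiber splits into explicit summands, which separate the eigenvalues of the monodromy. Moreover, every graded de Rham complex of every eigenspace of the vanishing cycles is an isotypic component of one pullback from the cotangent bundle. Both results are equivariant for any linear algebraic group acting on the function by a character. We deduce specialization formulae for spectral classes, a Milnor formula for the Hodge spectrum, and a Verdier-Riemann-Roch formula for arbitrary regular embeddings.
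\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex algebraic variety. Saito's theory \cite{Sa1,Sa2,Sa3} attaches to an algebraic mixed Hodge module $M$ on $X$ its \emph{graded de Rham complexes}
$$DR_p(M):=gr^F_pDR(M)\in D^b_{coh}(X),$$
almost all of which are acyclic. Their classes in the Grothendieck group of coherent sheaves form the \emph{motivic Hodge-Chern class} of \cite{BSY}:
$$MHC_y(M)=\sum_p\,[DR_p(M)]\cdot(-y)^{-p}\in G_0(X)[y,y^{-1}].$$
Let $f:X\to\A^1$ be a function which is not identically zero on any irreducible component, and let $i:X_0\to X$ be the inclusion of its zero scheme. Generalizing Verdier's theorem on Chern classes \cite{Ve}, Sch\"urmann \cite[Thm.~1.1]{Sch3} proved
\begin{equation}\label{old}
Li^*MHC_y(M)=-(1+y)\cdot MHC_y(\Psi^H_fM)\quad\text{in }G_0(X_0)[y,y^{-1}].
\end{equation}
Here $\Psi^H_f$ and $\Phi^H_f$ denote the exact nearby and vanishing cycle functors. We write $Li^*$ also for the Gysin homomorphism, and reserve $i^*$ and $i^!$ for the functors on mixed Hodge modules.

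Formula (\ref{old}) has been iterated for complete intersections \cite[Rem.~1.6]{CMSS}, combined with the deformation to the normal cone \cite{Ba}, and made equivariant for finite groups \cite{Al}. It also underlies the theory of Hirzebruch-Milnor classes \cite{CMSS,MSS1,MSS2,DMO}. But it loses three kinds of information. It computes a class and not a \emph{complex}. It sums over the eigenvalues of the \emph{monodromy}, so it does not give the spectral classes of \cite{MSS2}. And it gives the class of the vanishing cycles only on $X_0$, not on their \emph{support} $\Sigma$. The aim of this paper is a specialization theorem which retains all three.\\

We work equivariantly. Let $G$ be a linear algebraic group acting on $X$, with $f(gx)=\chi(g)f(x)$ for a character $\chi$. If $G$ is trivial, $X$ is arbitrary. Otherwise we assume that $X$ has a closed equivariant embedding into a smooth $G$-variety $W$. Let $MHM^G(X)$ be the abelian category of equivariant mixed Hodge modules (see e.g.\ \cite{DM}). The filtered $\cD$-modules underlying $\Psi^H_fM$ and $\Phi^H_fM$ are the direct sums of their generalized eigenspaces
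$$\psi_bM,\quad\phi_bM\qquad(b\in\Q\cap[0,1))$$
for the monodromy eigenvalues $e^{2\pi ib}$. Their $G$-actions are fixed in Definition \ref{psiphi}. The logarithm of the unipotent part of the monodromy induces, up to a constant, a map
$$N:DR_p(\psi_bM)\to DR_{p+1}(\psi_bM).$$

For $m\geq1$ consider the \emph{cyclic cover}
$$\rho:X_m:=\{(x,u)\in X\times\A^1\mid u^m=f(x)\}\to X,$$
and the inclusion $i_m:X_0=\{u=0\}\to X_m$. The group
$$\tilde G:=\{(g,\zeta)\in G\times\C^*\mid\zeta^m=\chi(g)\}$$
acts on $X_m$, and its central subgroup $\mu_m$ acts trivially on $X_0$. Let $z$ be the one-dimensional representation $\C\cdot u$ of $\tilde G$. We write tensor products with such representations as products.

Let us first look at the case of a smooth morphism $f$ and $M=\Q^H_X$. Then (\ref{old}) comes from the exact sequences
\begin{equation}\label{conormal}
0\to df\wedge\Omega^{p-1}_{X_0}\to\Omega^p_X|X_0\to\Omega^p_{X_0}\to0.
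\end{equation}
For $p=1$ the extension class is the Kodaira-Spencer class, so in general they do not split. On $X_m$, however, $df$ is replaced by $du$. For $m\geq2$ the group $\mu_m$ acts on the two ends by different characters, and the sequences split canonically. We show that this happens for all singularities and all coefficients.

To reach the vanishing cycles we need a second pullback. Embed $X_m$ into $W\times\A^1$, and view $gr^F\rho^*M$ as a coherent sheaf on $T^*(W\times\A^1)$. Its derived pullback along the zero section is $\bigoplus_pDR_p(\rho^*M)$. Its derived pullback along the section $du$ is the Koszul complex
\begin{equation}\label{koszul}
L(du)^*gr^F\rho^*M=\Bigl(\,\bigoplus_pDR_p(\rho^*M)\,z^p,\ \delta-\iota_{du}\Bigr)
\end{equation}
of $\cO_{X_m}$-modules. Here $\delta$ is the graded de Rham differential and $\iota_{du}$ is the contraction with $du$. The factors $z^p$ make the differential equivariant. For non-embeddable $X$ these complexes are glued from local embeddings.

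\begin{thm}\label{main}
Let $M$ be an object of $MHM^G(X)$, or a bounded complex of such objects. Let $e\geq1$ be a common denominator of the $b$ with $\phi_bM\neq0$. Choose $d\geq1$ consecutive integers such that all $DR_p(\phi_bM)$ are acyclic for $p$ outside this range.
\begin{enumerate}
\item For $m\geq2e$ and all $p$ there is a canonical isomorphism
\begin{multline*}
Li_m^*DR_p(\rho^*M)\simeq DR_p(i^*M)\ \oplus\ DR_p(i^!M)[1]\,z\\
\oplus\bigoplus_{0<b<1}\Cone\bigl(N:DR_p(\psi_bM)\to DR_{p+1}(\psi_bM)\bigr)\,z^{\fl{mb}+1}
\end{multline*}
in the $\tilde G$-equivariant coherent derived category of $X_0$.
\item For $m\geq de$ there is a canonical isomorphism
$$\rho_*L(du)^*gr^F\rho^*M\simeq\bigoplus_{0\leq b<1}\ \bigoplus_p\ DR_p(\phi_bM)\,z^{\fl{mb}+p}$$
in the $\tilde G$-equivariant coherent derived category of an invariant open neighborhood of $X_0$ in $X$.
\item For arbitrary $m\geq1$, the left sides of (1) and (2) are finite successive extensions of the summands on the right, in the same categories.
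\end{enumerate}
In (1) and (2) the nonzero summands belong to pairwise different characters of $\mu_m$. So each of them is an isotypic component of the left side.
\end{thm}

\begin{rem}
Let $j:X\setminus X_0\to X$ be the inclusion. Since $\phi_b(j_!j^*M)=\psi_bM$, part (2) also computes each complex $DR_p(\psi_bM)$ itself.

Neither isomorphism holds in general without the cover. For (1), take (\ref{conormal}) with $p=1$ for a family of elliptic curves with nonzero Kodaira-Spencer class. For (2), take $f=x^3$ on $\A^1$ and $M=\Q^H[1]$. If $m=1$, the left side is $\C[x]/(x^2)$, while the right side is annihilated by $x$.
\end{rem}

Passing to Grothendieck groups, we get the following formulae. The symbol $[-]_\Sigma$ denotes the alternating sum of the cohomology sheaves near $X_0$. These are supported on $\Sigma=supp(\Phi^H_fM)$.

\begin{cor}\label{classes}
For every $m\geq1$ one has in $G_0^{\tilde G}(X_0)[y,y^{-1}]$
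\begin{equation}\label{spectral}
\begin{split}
Li_m^*MHC_y(\rho^*M)={}&(1-z)\,MHC_y(i^*M)\\
&-(1+y)\sum_{0\leq b<1}z^{\fl{mb}+1}MHC_y(\psi_bM),
\end{split}
\end{equation}
and in $G_0^{\tilde G}(\Sigma)$
\begin{equation}\label{local}
[L(du)^*gr^F\rho^*M]_\Sigma=\sum_{0\leq b<1}z^{\fl{mb}}\,MHC_y(\phi_bM)\big|_{y=-1/z}\,.
\end{equation}
\end{cor}

For $m=1$ and trivial $G$, formula (\ref{spectral}) is (\ref{old}). For $m\geq de$ the substitution $y=-1/z$ in (\ref{local}) loses nothing. So a single intersection with the graph of $du$ gives the whole spectral class of the vanishing cycles, on their support. For an isolated singularity this reads as follows.

\begin{cor}\label{milnor}
Let $X$ be smooth of dimension $n$. Let $x\in X_0$ be an isolated critical point of $f$, with spectral numbers $\sigma_1,\dots,\sigma_\mu\in(0,n)$. Then for every $m\geq1$ the stalk of $L(du)^*gr^F(\Q^H_{X_m}[n])$ at $x$ is concentrated in degree zero. As a representation of $\mu_m$ it is
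$$\bigoplus_{k=1}^\mu z^{\fl{m\sigma_k}-\fl{\sigma_k}}.$$
\end{cor}

For $m=1$ this is Milnor's formula for $\mu$ as the dimension of the Jacobian algebra. For large $m$, different spectral numbers give different characters.\\

Because $\chi$ may be nontrivial, we can also treat subschemes without a global equation. Let $i:Z\to X$ be an equivariant regular embedding of codimension $r\geq1$, with normal bundle $\nu$. On the bundle $\varpi:E=\mathbb P(\nu)\to Z$ of lines in $\nu$ we have the exact sequence
$$0\to Q^*\to\varpi^*\nu^*\to\cO(1)\to0.$$
Pull $M[1]$ back to the deformation to the normal cone and take nearby and vanishing cycles. Denote their restrictions to $\nu\setminus Z$ by $\Psi_ZM$ and $\Phi_ZM$. Thus $\Psi_ZM$ is the Verdier specialization of $M$ off the zero section. Their classes have coefficients in $G_0^{G\times\C^*}(\nu\setminus Z)=G_0^G(E)$. Write $\Lambda_y=\sum_k[\Lambda^k]y^k$.

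\begin{thm}\label{vrr}
Assume that $X$ has an ample $G$-linearized line bundle. Then for all $M\in MHM^G(X)$ one has in $G_0^G(Z)[y,y^{-1}]$
\begin{align*}
Li^*MHC_y(M)&=\Lambda_{-1}(\nu^*)\,MHC_y(i^*M)+\varpi_*\bigl(\kappa\cdot MHC_y(\Psi_ZM)\bigr)\\
&=\Lambda_{y}(\nu^*)\,MHC_y(i^*M)+\varpi_*\bigl(\kappa\cdot MHC_y(\Phi_ZM)\bigr),
\end{align*}
where $\kappa:=\Lambda_{-1}(Q^*)\cdot[\cO(1)]$.
\end{thm}

No transversality is assumed. The last term is the exact defect of the Verdier-Riemann-Roch formula. For Chern classes the defect was computed by Sch\"urmann \cite{Sch1}, whose use of the normal cone we follow. For intersection Hodge modules, Banagl \cite{Ba} obtained a formula without defect under a normal nonsingularity hypothesis.\\

Section 2 contains the $\cD$-module part of the proof. We start from the double complex of \cite{Sch3}, and we filter both pullbacks by means of the $V$-filtration. The second filtration is a sheaf version of the filtration of the Jacobian algebra studied by Varchenko and Scherk-Steenbrink (see \cite{ScSt}). The same Koszul complex occurs in the Barannikov-Kontsevich theorem \cite{Sab,Mo}, which concerns its hypercohomology; compare also the formal twisted de Rham complex in \cite{SS}. In Section 3 we compute the graded pieces on a cyclic cover and show that $\mu_m$ splits both filtrations. The description of the $V$-filtration on such a cover is known (compare \cite[Sec.~4]{CDO}), but we prove the filtered equivariant form we need. The idea that the Hodge filtrations of the twists of $M$ by powers of $f$ remember the $V$-filtration appears, in a different form, in the work of Davis-Vilonen \cite{DV} and Davis-Yang \cite{DY}. Theorem \ref{vrr} is proved in the last section.

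\section{Specialization for equivariant filtered $\cD$-modules}

Let $W$ be a smooth $G$-variety, and let $G$ act on the second factor of $W':=W\times\A^1$ through $\chi$. Let $t$ be the coordinate on $\A^1$ and $\ell$ the representation $\C\cdot t$. Then $\partial_t$ spans $\ell^{-1}$. We identify $W$ with $\{t=0\}$. All $\cD$-modules are \emph{right} modules. A filtered $\cD$-module is called \emph{equivariant} if it is an equivariant quasi-coherent sheaf and $G$ respects the filtration and the multiplication by $\cD$. No condition is put on the action of the Lie algebra.

Let $(B,F)$ be an equivariant coherent $\cD_{W'}$-module with a good filtration. We assume that $B$ has a rational \emph{$V$-filtration}. This is an exhaustive increasing filtration, discretely indexed by $\Q$, by coherent modules over $V_0\cD_{W'}=\cD_W[t]\langle t\partial_t\rangle$, such that:
\begin{itemize}
\item $(V_\alpha B)t\subset V_{\alpha-1}B$, with equality for $\alpha<0$;
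\item $(V_\alpha B)\partial_t\subset V_{\alpha+1}B$;
\item $t\partial_t-\alpha$ is nilpotent on $gr^V_\alpha B$.
\end{itemize}
Such a filtration is unique, hence $G$-stable. The functors $V_\alpha$ are exact, and $t$ is injective on $V_{<0}B$ (see \cite[3.1]{Sa1}). We assume further that $(B,F)$ is \emph{strictly specializable} (\cite[3.2.1]{Sa1}, \cite{Sch3}):
\begin{enumerate}
\item[(s1)] $F$ induces a good filtration on each $\cD_W$-module $gr^V_\alpha B$.
\item[(s2)] $t:F_pV_\alpha B\to F_pV_{\alpha-1}B$ is bijective for $\alpha<0$.
\item[(s3)] $\partial_t:F_pgr^V_\alpha B\to F_{p+1}gr^V_{\alpha+1}B$ is bijective for $\alpha>-1$.
\end{enumerate}

\begin{defi}\label{psiphi}
For $0\leq b<1$, and with $F[1]_p=F_{p-1}$, put
$$\psi_bB:=(gr^V_{b-1}B,F[1])\,\ell^{-1},\qquad\phi_bB:=(gr^V_bB,F).$$
Define $\can:=\partial_t:\psi_bB\to\phi_bB$ and $\var:=t:\phi_bB\to\psi_bB$.
\end{defi}

Both maps are equivariant. The map $\can$ preserves $F$, and for $b>0$ it is a filtered isomorphism by (s3). The map $\var$ sends $F_p$ to $F_{p+1}$. On $\psi_bB$ we have $\var\circ\can=N+b$, with $N:=\partial_tt-b$ nilpotent. The scalar $b$ induces zero as a map $gr^F_p\to gr^F_{p+1}$. Hence the composite
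\begin{equation}\label{N}
DR_p(\psi_bB)\xrightarrow{\ \can\ }DR_p(\phi_bB)\xrightarrow{\ \var\ }DR_{p+1}(\psi_bB)
\end{equation}
equals $N$.

Let $R_p$ be the $p$-th graded piece of the de Rham complex of $B$ \emph{relative} to $\A^1$. Its term in degree $-k$ is $gr^F_{p-k}B\otimes\Lambda^k\Theta_W$, with $\Theta_W$ the tangent sheaf. It is a bounded complex of coherent $\cO_{W'}$-modules, filtered by subcomplexes $V_\alpha R_p$ with
$$gr^V_\alpha R_p=DR_p(gr^V_\alpha B),\qquad V_\alpha R_p=R_p\quad\text{for }\alpha\gg0.$$
Splitting $\Theta_{W'}$ into $\Theta_W$ and the line spanned by $\partial_t$, we get
\begin{equation}\label{cone}
DR_p(B)=\Cone(\partial_t:R_{p-1}\,\ell^{-1}\to R_p).
\end{equation}
Recall that for a good filtration $DR_p$ is acyclic for $p\gg0$ \cite[2.1.17]{Sa1}.

Consider the Koszul algebra $\cK:=[\cO_{W'}\,\varepsilon\to\cO_{W'}]$, with $d\varepsilon=t$. The derived restriction of $DR_p(B)$ to $W$ is represented by the dg module
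$$T_p:=DR_p(B)\otimes\cK=\Cone\bigl(t:DR_p(B)\,\ell\to DR_p(B)\bigr).$$

\begin{thm}\label{first}
The complex $T_p$ has a functorial discrete increasing filtration by equivariant dg $\cK$-submodules $U_\alpha$ with the following properties.
\begin{enumerate}
\item $U_{<-1}$ and $T_p/U_0$ are acyclic.
\item $t$ and $\varepsilon$ act by zero on each $gr^U_\alpha$.
\item There are functorial equivariant quasi-isomorphisms
\begin{align*}
\Cone\bigl(\can:DR_p(\psi_0B)\to DR_p(\phi_0B)\bigr)&\to gr^U_0,\\
\Cone\bigl(\var:DR_p(\phi_bB)\to DR_{p+1}(\psi_bB)\bigr)\,\ell&\to gr^U_{b-1}\quad(0\leq b<1).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
The operators $t$ and $\partial_t$ commute on $gr^FB$. Using (\ref{cone}), define $U_\alpha\subset T_p$ as the total complex of the commutative square
$$\begin{CD}
V_\alpha R_{p-1}@>\partial_t>>V_{\alpha+1}R_p\,\ell\\
@VtVV@VVtV\\
V_{\alpha-1}R_{p-1}\,\ell^{-1}@>\partial_t>>V_\alpha R_p\,.
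\end{CD}$$
Up to sign, $\varepsilon$ maps the lower row to the upper row by the inclusions. So $\varepsilon$ and $t$ map $U_\alpha$ into $U_{\alpha-1}$, which gives (2).

For $\alpha<-1$ both vertical maps are bijective by (s2), so $U_\alpha$ is acyclic. Now consider the square of graded pieces, whose total complex is $gr^U_\alpha$. For $\alpha>0$ both of its horizontal maps are bijective by (s3). Since $U_\alpha=T_p$ for $\alpha\gg0$, this proves (1).

For $\alpha=0$ the upper horizontal map is still bijective, so the inclusion of the lower row is a quasi-isomorphism. This row is the cone of $\can$. For $\alpha=b-1<0$ the left vertical map is bijective by (s2), so the inclusion of the right column is a quasi-isomorphism. This column is
$$t:DR_p(gr^V_bB)\,\ell\to DR_p(gr^V_{b-1}B)=DR_{p+1}(\psi_bB)\,\ell,$$
which proves (3).
\end{proof}

Next define $L(dt)^*gr^FB$ as in (\ref{koszul}), with $t,\ell$ in place of $u,z$.

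\begin{thm}\label{second}
For $P\gg0$ there are functorial equivariant morphisms
$$L(dt)^*gr^FB\longleftarrow R_P\,\ell^P\longrightarrow(R_P/V_{-1}R_P)\,\ell^P.$$
The first is a quasi-isomorphism, and the second is one on an invariant open neighborhood of $W$. The filtration $V$ of the last complex is finite. Up to acyclic complexes, its graded pieces are the $DR_p(\phi_bB)\,\ell^p$ with $0\leq b<1$ and $p\in\Z$, each occurring once.
\end{thm}

\begin{proof}
By (\ref{cone}), the complex $L(dt)^*gr^FB$ is the cone of the endomorphism $\partial_t-1$ of $\bigoplus_pR_p\,\ell^p$. This endomorphism is injective. Its cokernel is the direct limit of the system
$$\cdots\xrightarrow{\ \partial_t\ }R_{p-1}\,\ell^{p-1}\xrightarrow{\ \partial_t\ }R_p\,\ell^p\xrightarrow{\ \partial_t\ }\cdots.$$
The cones $DR_p(B)\,\ell^p$ of the transition maps are acyclic for $p\gg0$. So the inclusion of $R_P\,\ell^P$ is a quasi-isomorphism for $P\gg0$.

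By (s2), $t$ is injective on the terms of $V_{-1}R_P$, with cokernel $V_{-1}R_P/V_{-2}R_P$. This cokernel is a finite extension of the complexes $DR_P(gr^V_\alpha B)$ with $-2<\alpha\leq-1$. By (s1) it is acyclic for $P\gg0$. Then $t$ acts bijectively on the coherent cohomology sheaves of $V_{-1}R_P$. By Nakayama's lemma their supports, which are closed and invariant, do not meet $W$.

Finally write an index $\alpha>-1$ as $b+k$, with $0\leq b<1$ and $k\in\Z$. By (s3), $\partial_t^k$ gives an isomorphism
$$DR_{P-k}(\phi_bB)\,\ell^{P-k}\simeq gr^V_\alpha R_P\,\ell^P.$$
(For $k=-1$ we have $b>0$, and we use the inverse of $\partial_t$.) Every pair $(b,p)$ with $p\leq P$ occurs exactly once. The pairs with $p>P$ give acyclic complexes if $P$ is large.
\end{proof}

In the derived category these identifications are compatible with the transition maps $\partial_t$. So they do not depend on $P$.

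\section{Specialization for mixed Hodge modules on cyclic covers}

Assume first that $X\subset W$ and that $M\in MHM^G(X)$. By the graph of $f$ we view $M$ as a mixed Hodge module on $W'$, with underlying filtered module $(B,F)$. We put $\psi_bM:=\psi_bB$ and $\phi_bM:=\phi_bB$. We use the following results of Saito.
\begin{enumerate}
\item[(h1)] $(B,F)$ has a rational $V$-filtration and is strictly specializable. The sums $\bigoplus_b\psi_bB$ and $\bigoplus_b\phi_bB$ underlie $\Psi^H_fM$ and $\Phi^H_fM$. Morphisms of mixed Hodge modules are strict for $F$, so $F_p\psi_b$ and $F_p\phi_b$ are exact functors of $M$ (\cite[5.1]{Sa1}, \cite[\S2]{Sa2}).
\item[(h2)] For $b=0$, the maps $\can$ and $\var$ underlie, up to sign, morphisms of mixed Hodge modules $\psi_0M\to\phi_0M\to\psi_0M(-1)$. Their cones are $i^*M$ and $i^!M[1]$ \cite[2.24]{Sa2}.
\item[(h3)] The sheaves $gr^F_p$ of a mixed Hodge module are annihilated by the ideal of its support \cite[3.2.6]{Sa1}.
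\end{enumerate}
We give $DR_p(i^*M)$ and $DR_p(i^!M)$ the $G$-actions coming from these cones. The next lemma shows that for $i^*M$ this induces the usual action on cohomology. The argument for $i^!M$ is dual.

\begin{lem}\label{kercan}
The kernel and the cokernel of $\can:\psi_0B\to\phi_0B$ are the equivariant filtered modules underlying $H^{-1}i^*M$ and $H^0i^*M$.
\end{lem}

\begin{proof}
Apply $\phi_0$ to the exact sequence of equivariant mixed Hodge modules
\begin{equation}\label{four}
0\to i_*H^{-1}i^*M\to j_!j^*M\to M\to i_*H^0i^*M\to0.
\end{equation}
One has $\phi_0i_*=id$, equivariantly. Since $i^*j_!=0$, the map $\can$ identifies $\phi_0(j_!j^*M)$ with $\psi_0(j_!j^*M)=\psi_0M$. By naturality the middle arrow becomes $\can$.
\end{proof}

We also write $\rho$ for the map $W\times\A^1\to W'$ given by $t=u^m$. By the projection formula,
$$\rho_*\rho^*M=M\oplus j_!(j^*M\otimes L),$$
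where $L$ is a local system with finite monodromy and the first summand is the $\mu_m$-invariant part. As $j$ is affine and $\rho$ is finite, $\rho^*M$ is again a single mixed Hodge module, and $\rho^*$ is exact. Let $(\tilde B,F)$ be the $\tilde G$-equivariant filtered module underlying $\rho^*M$. Section 2 applies to it, with $\tilde G,u,z$ in place of $G,t,\ell$. Note that $z^m=\ell$.

\begin{lem}\label{cover}
For $0\leq\beta<1$ there are $\tilde G$-equivariant isomorphisms of filtered $\cD_W$-modules, functorial in $M$,
$$\psi_\beta\tilde B\simeq\bigoplus_{n=0}^{m-1}\psi_{(\beta+n)/m}B\;z^n,\qquad
\phi_\beta\tilde B\simeq\bigoplus_{n=0}^{m-1}\phi_{(\beta+n)/m}B\;z^n.$$
They transform $\can$ into $m\cdot\can$, and $gr^F\var$ into $gr^F\var$.
\end{lem}

\begin{proof}
Consider the map $x\mapsto x\otimes1$ from $\rho_*\tilde B$ to the $\cD$-module direct image $\rho_+\tilde B$. On $\mu_m$-invariants it gives a map
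$$\gamma:(\rho_*\tilde B)^{\mu_m}\to(\rho_+\tilde B)^{\mu_m}=B.$$
This map is filtered, equivariant and $\cD_W[t]$-linear. By the chain rule,
\begin{equation}\label{chain}
\gamma(x\partial_u)=m\,\gamma(xu^{m-1})\,\partial_t
\end{equation}
whenever $xu^{m-1}$ has the trivial character. In particular $\gamma$ intertwines $u\partial_u$ and $m\,t\partial_t$. Over $t\neq0$ the map $\rho$ is \'etale and $\gamma$ is a filtered isomorphism. So $\gamma$ gives an identification
$$\tilde B[u^{-1}]=\bigoplus_{k=0}^{m-1}B[t^{-1}]\,u^{-k},\qquad(xu^{-k})\,u\partial_u=x\,(m\,t\partial_t+k)\,u^{-k},$$
compatible with $F$ over $t\neq0$.

\emph{Step 1: nearby cycles.} On $B[t^{-1}]$ one has $V_\alpha t=V_{\alpha-1}$ for all $\alpha$. Consider the submodules
$$\bigoplus_kV_{(\alpha-k)/m}(B[t^{-1}])\,u^{-k}\subset\tilde B[u^{-1}].$$
They are coherent over $V_0\cD$, multiplication by $u$ lowers $\alpha$ by exactly one, and $u\partial_u-\alpha$ is nilpotent on their graded pieces. By uniqueness they form the $V$-filtration of $\tilde B[u^{-1}]$.

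A $\cD_{W'}$-module supported on $W$ has the form $\bigoplus_{k\geq0}H\partial_t^k$, with $t\partial_t=k$ on the $k$-th summand. In particular it has $V_{<0}=0$. Hence $V_\alpha B=V_\alpha(B[t^{-1}])$ for $\alpha<0$. By (s2) and the injectivity of $t$ on $V_{<0}B$, a section of $V_\alpha B$ with $\alpha<0$ lies in $F_p$ as soon as it does so over $t\neq0$. The same statements hold for $\tilde B$. Therefore
\begin{equation}\label{FV}
F_pV_\alpha\tilde B=\bigoplus_{k=0}^{m-1}(F_pV_{(\alpha-k)/m}B)\,u^{-k}\qquad(\alpha<0).
\end{equation}
Put $\alpha=\beta-1$ and $n=m-1-k$. Then $(\alpha-k)/m=(\beta+n)/m-1$ and $z^{-k-1}=\ell^{-1}z^n$. This gives the first isomorphism. On its $n$-th summand, $\partial_uu$ acts as $m\,\partial_tt-n$. So on $gr^F$ the map $\var\circ\can$ of $\tilde B$ becomes $m$ times that of $B$.

\emph{Step 2: vanishing cycles for $(\beta,n)\neq(0,0)$.} We claim that $\can:\psi_\beta\tilde B\to\phi_\beta\tilde B$ is a filtered isomorphism on the $z^n$-isotypic component for $\mu_m$. For $\beta>0$ this is (s3). For $\beta=0$ the map is strict. By Lemma \ref{kercan} its kernel and cokernel underlie the cohomology of $i_m^*\rho^*M=i^*M$, on which $\mu_m$ acts trivially. This proves the claim.

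Since $b:=(\beta+n)/m>0$, the map $\can:\psi_bB\to\phi_bB$ is also a filtered isomorphism. We define the second isomorphism on this component by requiring that $\can$ correspond to $m\cdot\can$. The assertion about $gr^F\var$ then follows from the end of Step 1.

\emph{Step 3: vanishing cycles for $(\beta,n)=(0,0)$.} We first check that $\gamma$ respects $V_{<0}$ and $V_0$. Let $B'\subset B$ be the $t$-power torsion submodule. By (\ref{FV}), $\gamma$ maps $(V_{<0}\tilde B)^{\mu_m}\simeq V_{<0}B$ into $V_{<0}B\oplus B'$. Its second component is a $V_0\cD_{W'}$-linear map $V_{<0}B\to B'$. By coherence this factors through $V_{<0}B/V_{<-c}B$ for some integer $c>0$. On this quotient $t\partial_t$ is annihilated by a polynomial with negative roots, while its eigenvalues on $B'$ are nonnegative. So the second component is zero.

Now let $x\in(V_0\tilde B)^{\mu_m}$. Then $x(u\partial_u)^c\in V_{<0}\tilde B$ for large $c$, so $\gamma(x)(t\partial_t)^c\in V_{<0}B$. As $t\partial_t$ is injective on $B/V_0B$, we get $\gamma(x)\in V_0B$.

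Thus $\gamma$ induces natural maps
$$\bar\gamma:F_p(\phi_0\tilde B)^{\mu_m}\to F_p\phi_0B.$$
By (\ref{chain}) and $t$-linearity, they satisfy $\bar\gamma\circ\can=m\cdot\can$ and $\var\circ\bar\gamma=\var$. If $M$ is supported on $W$, then $\bar\gamma$ is bijective, because $\rho$ restricts to the identity of $W$. If $M=j_!j^*M$, then $i^*M=i_m^*\rho^*M=0$. So both maps $\can$ are filtered isomorphisms, and $\bar\gamma$ is bijective by Step 1. The source and the target of $\bar\gamma$ are exact functors of $M$. Hence (\ref{four}) and the five lemma show that $\bar\gamma$ is bijective for all $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the assumptions of this section for the moment. By (h3), the complexes $V_\alpha R_p$ of $\tilde B$ consist of $\cO_{X_m}$-modules. So Theorem \ref{first} gives a filtration by dg modules over the Koszul algebra $\cK$ of $u$ on $X_m$. As $u$ is not a zero divisor, $\cK\to\cO_{X_0}$ is a quasi-isomorphism of dg algebras. It therefore identifies their equivariant derived categories, and $T_p$ corresponds to $Li_m^*DR_p(\rho^*M)$. By Theorem \ref{first}(2), the graded pieces are already complexes of $\cO_{X_0}$-modules.

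The map $(\beta,n)\mapsto b=(\beta+n)/m$ is a bijection onto $[0,1)$, with $n=\fl{mb}$. By Lemma \ref{cover} and (h2), the piece $gr^U_0$ is $DR_p(i^*M)$, since the cones of $\can$ with $b>0$ are acyclic. The pieces $gr^U_{\beta-1}$ together consist of the complexes
$$\Cone\bigl(\var:DR_p(\phi_bM)\to DR_{p+1}(\psi_bM)\bigr)\,z^{\fl{mb}+1}\qquad(0\leq b<1).$$
For $b=0$ this is $DR_p(i^!M)[1]\,z$ by (h2). For $b>0$ the cone is that of $N$, by (\ref{N}).

In the same way, Theorem \ref{second} and Lemma \ref{cover} give a finite filtration of $\rho_*L(du)^*gr^F\rho^*M$ near $X_0$, with graded pieces
$$DR_p(\phi_\beta\tilde B)\,z^p=\bigoplus_{n=0}^{m-1}DR_p(\phi_{(\beta+n)/m}M)\,z^{n+p}.$$
Here we use that a $\tilde G$-invariant open subset of $X_m$ is the preimage of a $G$-invariant open subset of $X$. This proves (3).

The central subgroup $\mu_m$ acts trivially on $X_0$ and on $X$. So the two derived categories are products of $m$ blocks, indexed by the characters of $\mu_m$. Let $b$ run through $0,1/e,\dots,(e-1)/e$.

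If $m\geq2e$, the integers $\fl{mb}+1$ are distinct and lie between $1$ and $m-1$. So the nonzero summands in (1) lie in different blocks. If $m\geq de$, consecutive terms of the sequence
$$0,\ \fl{m/e},\ \dots,\ \fl{m(e-1)/e},\ m$$
differ by at least $d$. Then the integers $\fl{mb}+p$, with $p$ in the chosen range, are distinct modulo $m$. So the nonzero summands in (2) lie in different blocks.

In both cases each isotypic component has a finite filtration with at most one graded piece that is not acyclic. It is therefore canonically isomorphic to this piece. This proves (1) and (2).

It remains to remove the assumptions. All filtrations and maps in Theorems \ref{first}, \ref{second} and Lemma \ref{cover} are functorial on the level of complexes. So the proof applies to a bounded complex $M$ after taking total complexes.

Finally let $G$ be trivial and $X$ arbitrary. We use Saito's gluing construction (\cite[2.1.20]{Sa1}, \cite[\S1]{Sa3}). Choose a finite open cover by sets $X^a$ with closed embeddings into smooth varieties $W^a$. Embed $X^I=\bigcap_{a\in I}X^a$ into $W^I=\prod_{a\in I}W^a$. For $I\subset J$, the projection $W^J\to W^I$ induces a transition map from the complex $R_p$ for $J$ to the one for $I$, over $X^J$. These maps are transitive and compatible with $V$, $u$, $\partial_u$, $\mu_m$ and $\gamma$.

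They are quasi-isomorphisms on the graded de Rham complexes of $\rho^*M$ and of its nearby and vanishing cycles, as these do not depend on the embedding. By (s2) and (s3) they are then quasi-isomorphisms on all $gr^V_\alpha R_p$. By (\ref{cone}) and induction on $p$ the same holds on $R_p$, and hence on $V_\alpha R_p$. So the associated \v{C}ech complexes give global versions of all complexes, filtrations and maps used above, including (\ref{koszul}). The assertions on acyclicity and quasi-isomorphisms are local, and the splitting argument is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Multiply the classes in Theorem \ref{main}(3) by $(-y)^{-p}$ and sum over $p$. The cone of $\var$ for the index $b$ contributes $z^{\fl{mb}+1}$ times
$$-y\,MHC_y(\psi_bM)-MHC_y(\phi_bM).$$
For $b>0$ we have $MHC_y(\phi_bM)=MHC_y(\psi_bM)$. For $b=0$, Lemma \ref{kercan} gives
\begin{equation}\label{phipsi}
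MHC_y(\phi_0M)=MHC_y(\psi_0M)+MHC_y(i^*M).
\end{equation}
Adding the contribution $MHC_y(i^*M)$ of $gr^U_0$, we get (\ref{spectral}). Formula (\ref{local}) follows from Theorem \ref{main}(3) and d\'evissage, since $(-y)^{-p}=z^p$ for $y=-1/z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{milnor}]
Take $M=\Q^H_X[n]$. Near $x$, each $DR_p(\phi_bM)$ is quasi-isomorphic to a vector space placed at $x$ in degree zero. This space is $gr_F^{-p}$ of the $e^{2\pi ib}$-eigenspace of the reduced cohomology of the Milnor fiber. By the definition of the spectrum, its dimension is the multiplicity of the spectral number $n+p-b$. By the symmetry $\sigma\mapsto n-\sigma$ (see \cite{ScSt}), this is also the multiplicity of $\sigma=b-p$. For this $\sigma$ we have
$$\fl{mb}+p\equiv\fl{m\sigma}-\fl{\sigma}\pmod m.$$
Now apply Theorem \ref{main}(3) and the semisimplicity of representations of $\mu_m$.
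\end{proof}

\section{Specialization for regular embeddings}

We now prove Theorem \ref{vrr}. All varieties below carry ample linearized line bundles, so they have equivariant closed embeddings into smooth varieties. Inverse and direct images of mixed Hodge modules are taken in Grothendieck groups, as alternating sums of cohomology modules. We use two standard properties of $MHC_y$ \cite{BSY,Sch2}. It commutes with proper direct images, and for a smooth morphism $h$ it satisfies
\begin{equation}\label{smooth}
MHC_y(h^*M)=\Lambda_y(\Omega^1_h)\cdot h^*MHC_y(M).
\end{equation}
Both properties come from functorial isomorphisms and filtrations of graded de Rham complexes, and so they hold equivariantly (compare \cite{DM}).

Let $I$ be the ideal of $Z$. Let $\pi:\hat X\to X$ be the blow-up along $Z$, with exceptional divisor $i_E:E\to\hat X$. The deformation to the normal cone is $\Spec\bigoplus_{k\in\Z}I^kt^{-k}$, where $I^k=\cO_X$ for $k\leq0$. The complement of the zero locus of $It^{-1}$ in it is the $\C^*$-torsor
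$$h:Y=\Spec_{\hat X}\bigoplus_{k\in\Z}\cO(k)\,t^{-k}\to\hat X.$$
The function $t$ on $Y$ is semi-invariant under $G\times\C^*$, with zero scheme $h^{-1}(E)=\nu\setminus Z$. We use $h^*$ to identify $G_0^G(\hat X)$ with $G_0^{G\times\C^*}(Y)$, and similarly over $E$. Then the representation $\C\cdot t$ becomes $\cO(1)$.

Apply (\ref{spectral}) with $m=1$ to the function $t$ and to $h^*\pi^*M[1]$. The bundle $\Omega^1_h$ is equivariantly trivial. So by (\ref{smooth}), the functor $h^*[1]$ multiplies Hodge-Chern classes by $-(1+y)$. Multiplication by $1+y$ is injective on Laurent polynomials with coefficients in any abelian group. Cancelling it, we obtain
\begin{equation}\label{divisor}
\begin{split}
Li_E^*MHC_y(\pi^*M)={}&(1-[\cO(1)])\,MHC_y(\varpi^*i^*M)\\
&+[\cO(1)]\,MHC_y(\Psi_ZM).
\end{split}
\end{equation}
Put
$$a:=MHC_y(i^*M),\qquad c:=MHC_y(\pi^*M)-i_{E*}MHC_y(\varpi^*i^*M).$$
Since $Li_E^*i_{E*}$ is multiplication by $1-[\cO(1)]$, formula (\ref{divisor}) says that
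$$Li_E^*c=[\cO(1)]\,MHC_y(\Psi_ZM).$$
The class $c$ is that of the extension by zero of $M|(X\setminus Z)$ to $\hat X$. Hence
$$MHC_y(M)=i_*a+\pi_*c.$$
The canonical isomorphisms $Tor_k^{\cO_X}(\cO_Z,\cO_Z)=\Lambda^k\nu^*$ and $Tor_k^{\cO_X}(\cO_Z,\cO_{\hat X})=\Lambda^kQ^*$ of \cite[Exp.~VII]{SGA6} give the self-intersection and excess formulae
$$Li^*i_*a=\Lambda_{-1}(\nu^*)\,a,\qquad Li^*\pi_*c=\varpi_*\bigl(\Lambda_{-1}(Q^*)\,Li_E^*c\bigr).$$
This proves the first equality of Theorem \ref{vrr}.

For the second equality, (\ref{phipsi}) and (\ref{smooth}) give
$$MHC_y(\Psi_ZM)=MHC_y(\Phi_ZM)+(1+y)\,\Lambda_y(\Omega^1_\varpi)\,\varpi^*a.$$
By the projection formula it remains to show that
\begin{equation}\label{universal}
\Lambda_y(\nu^*)=\Lambda_{-1}(\nu^*)+(1+y)\,\varpi_*\bigl(\kappa\,\Lambda_y(\Omega^1_\varpi)\bigr).
\end{equation}
Both sides are associated to the frame bundle of $\nu$ by virtual representations of $GL_r$. So we may check (\ref{universal}) on characters of the maximal torus. Let $x_1,\dots,x_r$ be the weights of $\nu^*$. At the $k$-th fixed point of $\mathbb P^{r-1}$, the weight of $\cO(1)$ is $x_k$. The weights of $Q^*$ and $\Omega^1_\varpi$ there are the $x_l$ and the $x_l/x_k$ with $l\neq k$. By the fixed point formula, (\ref{universal}) becomes
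$$\prod_l(1+yx_l)=\prod_l(1-x_l)+\sum_k(1+y)\,x_k\prod_{l\neq k}\frac{(1-x_l)(x_k+yx_l)}{x_k-x_l}.$$
This is the Lagrange interpolation formula for the monic polynomial $\prod_l(T+yx_l)$ with nodes $x_1,\dots,x_r$, evaluated at $T=1$. \hfill$\Box$

\end{document}
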